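\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Continuous-time quantum walk based search\\ without perfect state transfer:\\ distance-regular and vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous-time quantum walk based search on a regular graph with $N$ vertices, valency $k$ and diameter $D$. Ide and Narimatsu obtained the success probability from an equitable partition whose quotient has perfect state transfer. We obtain it from one linear system on the quotient, with no transfer assumption and with an error which is small compared with the failure probability. We then prove that on every distance-regular graph with $k\geq3$, whatever its diameter, the search fails at time $\pi\sqrt N/2$ with probability at most $(4+o(1))/k$, which tends to $0$ as $N\to\infty$. The constant $4$ is best possible. We also prove optimality of the search on vertex-transitive graphs which are edge-transitive or have bounded valency, under the sharp condition $D^4\log N=\Oo(N)$.
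\end{abstract}

\begin{flushleft}
{\bf Keywords:} quantum walks, spatial search, equitable partition, distance-regular graphs, vertex-transitive graphs
\end{flushleft}

\section{Introduction}
Finding a marked vertex of a graph is a basic algorithmic use of quantum walks. In the continuous-time algorithm of Childs and Goldstone \cite{CG}, the aim is to reach the marked vertex from the uniform state in time $\Oo(\sqrt N)$ with probability close to $1$. Whether this is possible depends on the graph.

Ide \cite{Ide} reduced this problem to the quotient of the graph by an {\it equitable partition}. Ide and Narimatsu \cite{IN} showed that if the quotient has {\it perfect state transfer} (PST) between the marked vertex and a cell with $n_{\overline j}$ vertices, then the success probability at the transfer time is $n_{\overline j}/N$. This assumption is restrictive. It fails on every bipartite graph (Section 2.4), although the search is known to work on the hypercube.

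The standard source of equitable partitions is the class of distance-regular graphs, where the search has been analyzed one family at a time. Success probability tending to $1$ is known for complete graphs \cite{FG}, hypercubes \cite{CG}, families of strongly regular graphs \cite{JMW}, and Johnson graphs of diameter three \cite{Wong} and of any fixed diameter \cite{TSP}. Tanaka, Sabri and Portugal \cite{TSP} proposed the extension to larger classes of distance-regular graphs as a future problem. Chakraborty, Novo and Roland \cite{CNR}, extending \cite{CNAO}, expressed the success probability by spectral sums, under a spectral condition and up to an additive error of order at least $N^{-1/2}$. Chan, Godsil, Tamon and Xie \cite{CGTX} simplified the condition. They obtained constant success probability in time $\Oo(\sqrt N)$ for Hamming graphs, Grassmann graphs and most bounded-diameter graphs with classical parameters, and showed that cycles do not have this property.

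In this paper, we treat all distance-regular graphs other than cycles at once. There are three results.
\begin{enumerate}
\item Theorem \ref{thm:general} replaces PST by a number $\delta$ computed from the quotient. The least failure probability over all hopping rates and times is $\delta$ up to a small {\it relative} error.
\item Theorem \ref{thm:drg}, our main result, shows that on distance-regular graphs with $k\ge3$ the failure probability at time $\pi\sqrt N/2$ is at most $(4+o(1))/k$ and tends to $0$. If $k=o(N)$, it is asymptotic to $k/b_1^2$, where $b_1$ is the usual intersection number, and no other hopping rate or time improves this.
\item Theorem \ref{thm:vt} extends the optimality on tori of dimension greater than four \cite{CG} to vertex-transitive graphs with $D^4\log N=\Oo(N)$ which are edge-transitive or have bounded valency.
\end{enumerate}
The following examples show that the last two results are sharp. Here $\PP^*$ is the supremum of the success probability over all hopping rates and times.

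\begin{example}\label{ex:drg}
Let $d\geq2$, where $d$ may depend on $N$ in any way. As $N\to\infty$,
\begin{align*}
1-\PP^*\sim\frac{d}{(d-1)^2(q-1)}\quad&\text{on the Hamming graph }H(d,q),\\
1-\PP^*\sim\frac{d}{(d-1)^2(n-d)}\quad&\text{on the Johnson graph }J(n,d),\ n\geq2d.
\end{align*}
These asymptotic values are attained at time $\pi\sqrt N/2$. For $d=2$ both equal $4/k$.
\end{example}

\begin{example}\label{ex:torus}
Fix $a>0$, let $\ell$ be even, and put $n=\lceil a^{-1}\log\ell\rceil$. Let $G$ have vertex set $\mathbb Z_\ell^4\times\{1,\dots,n\}$, with $(u,i)$ adjacent to $(v,j)$ when $u$ and $v$ are adjacent in the torus $\mathbb Z_\ell^4$. Then $G$ is vertex- and edge-transitive, and as $\ell\to\infty$,
\[
k\to\infty,\qquad \frac{D^4\log N}{N}\to64a,\qquad \limsup\PP^*\leq\frac1{1+ca},
\]
where $c>0$ is an absolute constant.
\end{example}

Section 2 fixes the model and states the known results which we use. Section 3 proves the theorems and the examples, and Section 4 gives a summary. One lemma is proved in the Appendix.

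\section{Preliminaries}
\subsection{Continuous-time quantum walk}
Throughout, $G$ is a simple connected $k$-regular graph on $\{0,1,\dots,N-1\}$ with $N\ge2$, adjacency matrix $A_G$ and diameter $D$. A Hermitian matrix $M$ indexed by the vertices generates the continuous-time quantum walk $U_M(t)=\exp(itM)$. We put
\[
\eps=\frac1N,\qquad L=I-\frac1kA_G,\qquad |\Psi_0\rangle=\sqrt\eps\sum_{j=0}^{N-1}|j\rangle .
\]
The eigenvalues of $L$ lie in $[0,2]$, and its kernel is spanned by $|\Psi_0\rangle$. Let $\Delta$ be its least positive eigenvalue. Let $\mu$ be the measure which gives each {\it positive} eigenvalue $x$ the mass $\langle0|\Pi_x|0\rangle$, where $\Pi_x$ is the projection onto its eigenspace. The $(0,0)$ entries of $I$, $L$ and $(I-L)^2$ give
\begin{align}
\int d\mu=1-\eps,\qquad \int x\,d\mu=1,\qquad \int(1-x)^2d\mu=\frac1k-\eps.\label{moments}
\end{align}

\subsection{The quantum walk based search algorithm}
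The marked vertex is $0$. For a hopping rate $\gamma\in\mathbb R$, the Hamiltonian and the success probability are
\[
H_G=|0\rangle\langle0|+\gamma A_G,\qquad \PP_{N,t}(0)=|\langle0|U_{H_G}(t)|\Psi_0\rangle|^2,
\]
and $\PP^*=\sup_{\gamma,t}\PP_{N,t}(0)$. As in \cite{CG,CNR}, we use the sums $S_m=\int x^{-m}d\mu$. We define
\begin{align}
\gamma_*=\frac{S_1}{k(1-\eps)},\qquad \delta=1-\eps-\frac{S_1^2}{S_2},\qquad \eta=\frac{1}{\Delta\sqrt N}.\label{param}
\end{align}
Note that $\sqrt\eps\leq2\eta$. Eq.\eqref{moments} and the Cauchy--Schwarz inequality give $S_1\geq(1-\eps)^2$. Minimizing a quadratic polynomial in $c$ gives
\begin{align}
0\leq\delta=\min_{c\in\mathbb R}\int\Bigl(\frac cx-1\Bigr)^2d\mu\leq Q,\qquad\text{where } Q=\int\Bigl(\frac1x-1\Bigr)^2d\mu.\label{defQ}
\end{align}

\subsection{Equitable partition}
We use the notation of \cite{Ide,IN}. A partition of the vertices into cells $\overline0,\dots,\overline{J-1}$ is equitable if each vertex of the cell $\overline i$ has the same number $d_{\overline i,\overline j}$ of neighbors in the cell $\overline j$. We require the cell $\overline0$ to be $\{0\}$. Let $n_{\overline j}$ be the size of the cell $\overline j$, and let $|\overline j\rangle$ be the uniform unit vector on it. The span of these vectors contains $|0\rangle$ and $|\Psi_0\rangle$, and $A_G$ and $H_G$ act on it by
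\[
(\overline A_G)_{\overline i,\overline j}=\sqrt{d_{\overline i,\overline j}\,d_{\overline j,\overline i}},\qquad \overline H_G=|\overline0\rangle\langle\overline0|+\gamma\overline A_G .
\]
The vector $|g\rangle=\sum_{x>0}x^{-1}\Pi_x|0\rangle$ lies in this span. It is therefore the unique solution of
\begin{align}
\Bigl(I-\frac1k\overline A_G\Bigr)|g\rangle=|\overline0\rangle-\sqrt\eps\,|\Psi_0\rangle,\qquad\langle\Psi_0|g\rangle=0.\label{green}
\end{align}
Since $S_1=\langle0|g\rangle$ and $S_2=\langle g|g\rangle$, this system in $J$ unknowns determines $\gamma_*$ and $\delta$.

\subsection{Perfect state transfer}
The quotient has PST between $\overline0$ and $\overline j\neq\overline0$ at time $\tau$ if $|\langle\overline j|U_{\overline H_G}(\tau)|\overline0\rangle|=1$. The theorem of \cite{IN} states that $\PP_{N,\tau}(0)=n_{\overline j}/N$ in this case.

By conservation of energy, PST requires $\langle\overline j|\overline H_G|\overline j\rangle=\langle\overline0|\overline H_G|\overline0\rangle$, that is, $\gamma d_{\overline j,\overline j}=1$. Each vector $A_G^l|0\rangle$ is constant on cells, so the vertices of a cell have the same distance from $0$. In a bipartite graph this forces $d_{\overline j,\overline j}=0$, and PST occurs for no partition and no $\gamma$.

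\subsection{Distance-regular and vertex-transitive graphs}
The graph $G$ is {\it distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $u$ and $v$ are at distance $i$, the vertex $v$ has $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $u$, respectively. The partition by distance from $0$ is then equitable. Its cell sizes $k_i$ satisfy $k_{i+1}/k_i=b_i/c_{i+1}$, and this ratio is non-increasing in $i$ \cite[Proposition 4.1.6]{BCN}. We count complete graphs as complete multipartite.

\begin{proposition}\label{prop:drg}
The following hold for distance-regular graphs with $k\geq3$.
\begin{enumerate}
\item {\rm(Godsil \cite{Godsil}; see \cite[Theorem 5.3.2]{BCN})} If $G$ is not complete multipartite, the multiplicity $m$ of an eigenvalue $\theta\neq\pm k$ of $A_G$ satisfies $k\leq(m-1)(m+2)/2$. In particular, $m\geq\sqrt k$.
\item {\rm(Pyber \cite{Pyber})} $D\leq5\log_2N$.
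\item {\rm(Park, Koolen and Markowsky \cite{PKM}, building on \cite{BDKM})} For each $C$, only finitely many of these graphs have $D\geq6$ and $k_2/k\leq C$.
\end{enumerate}
\end{proposition}

Suppose that $G$ is distance-regular or vertex-transitive. Then the size $B(n)$ of a ball of radius $n$ does not depend on its center, and each $\Pi_x$ has constant diagonal. Hence $\mu(\{x\})$ is the multiplicity of $x$ divided by $N$, and
\[
\gamma_*=\frac1{N-1}\sum_{\theta\neq k}\frac1{k-\theta},
\]
where $\theta$ runs over the eigenvalues of $A_G$ with multiplicity. In particular, $\gamma_*$ and $\delta$ do not depend on which vertex is marked.

\begin{proposition}[Tessera and Tointon {\cite[Proposition 6.1]{TT}}]\label{prop:tt}
Let $G$ be vertex-transitive with $B(r)\geq r^q$ for some integer $r\geq1$ and real $q\geq1$. Then
\[
B(n)\geq c\,n^{\lfloor q\rfloor}\min\{n,\,r^{q-\lfloor q\rfloor}\}\qquad(1\leq n\leq r),
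\]
where $c>0$ depends only on $\lfloor q\rfloor$.
\end{proposition}

The next lemma turns growth of balls into a bound on small eigenvalues. Its proof, given in the Appendix, is the path argument of \cite{CSC,DSC}. For distance-regular graphs, a gap of order $D^{-2}$ was shown in \cite{PS}.

\begin{lemma}\label{lem:tail}
Let $G$ be distance-regular or vertex-transitive. Put $\beta=1$ if $G$ is distance-regular or edge-transitive, and $\beta=k$ otherwise. Then $\Delta\geq1/(\beta D^2)$, and for each integer $m\geq0$,
\[
\int_{x\leq4^{-m}/(2\beta)}\frac{d\mu}{x^2}\leq256\,\beta^2\sum_{i\geq m,\ 2^i\leq D}\frac{16^i}{B(2^i)} .
\]
\end{lemma}

\section{Result}
We first prove the three theorems and then verify the examples of Section 1.

\subsection{Theorems}
\begin{theorem}\label{thm:general}
For each $\delta_0<1$ there are $C,\eta_0>0$ such that the following hold for every connected regular graph with $\delta\leq\delta_0$ and $\eta\leq\eta_0$.
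\begin{enumerate}
\item Let $\gamma=\gamma_*$ and $\omega=\sqrt{(1-\delta)/N}$. For all $t\geq0$,
\[
\Bigl|\PP_{N,t}(0)-\frac1N\cos^2\omega t-(1-\delta)\sin^2\omega t\Bigr|\leq C\eta\delta\Bigl(1+\frac t{\sqrt N}\Bigr).
\]
\item For all $\gamma\in\mathbb R$ and $t\geq0$, we have $1-\PP_{N,t}(0)\geq(1-C\eta)\delta$.
\end{enumerate}
In particular, $1-\PP^*=(1+\Oo(\eta))\delta$.
\end{theorem}

The leading term $S_1^2/S_2$ of the success probability is due to \cite{CG,CNR}, and the first step in the proof of part 2, Eq.\eqref{triangle}, appears in \cite{CNR,CGTX}. The new feature is the factor $\delta$ in the errors, which lets us determine a failure probability of any size.

\medskip\noindent
{\it proof.} Implied constants depend only on $\delta_0$, and $\eta_0$ is taken small enough. Put $r=k\gamma$ and
\[
K=H_G-rI=|0\rangle\langle0|-rL,\qquad f(t)=\langle0|e^{itK}|\Psi_0\rangle .
\]
Then $\PP_{N,t}(0)=|f(t)|^2$ and $K|\Psi_0\rangle=\sqrt\eps|0\rangle$.

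If $r\leq0$, then $K\geq|0\rangle\langle0|$. Conservation of energy gives $|f(t)|^2\leq\langle\Psi_0|K|\Psi_0\rangle=\eps\leq1-\delta$, which proves part 2 in this case.

Let $r>0$ from now on. The matrix $K$ is negative definite on $|0\rangle^\perp$, and $\langle\Psi_0|K|\Psi_0\rangle>0$. So its eigenvalues satisfy $E_1>0>E_2\geq\dots\geq E_N$. Interlacing for a rank-one perturbation gives $E_j\leq-r\Delta$ for $j\geq3$. Take orthonormal eigenvectors $|v_j\rangle$, and put $\rho_j=|\langle v_j|0\rangle|^2$ and $\xi_j=E_j/\sqrt\eps$. Since $|\Psi_0\rangle=\sqrt\eps K^{-1}|0\rangle$, we have
\begin{align}
f(t)=\sum_{j=1}^N\frac{\rho_j}{\xi_j}\,e^{it\sqrt\eps\,\xi_j}.\label{amp}
\end{align}

{\it Part 1.} Here $r=S_1/(1-\eps)\geq1/2$, so $|\xi_j|^{-1}\leq2\eta$ for $j\geq3$. Put $|h\rangle=r^{-1}|g\rangle+\sqrt\eps|\Psi_0\rangle$. Then $\langle0|h\rangle=1$, and Eq.\eqref{green} gives $K|h\rangle=\sqrt\eps|\Psi_0\rangle$. Thus $\sqrt\eps K^{-1}$ maps $|0\rangle$ to $|\Psi_0\rangle$ and $|\Psi_0\rangle$ to $|h\rangle$. The inner products of these three vectors give the moments $M_l=\sum_j\rho_j\xi_j^{-l}$ exactly:
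\[
M_0=M_2=1,\qquad M_1=M_3=\sqrt\eps,\qquad M_4=\eps+\frac{S_2}{r^2}=\eps+\frac{1-\eps}{w_0},
\]
where $w_0=1-\delta/(1-\eps)\in[(1-\delta_0)/2,\,1]$.

Put $m_l=\rho_1\xi_1^{-l}+\rho_2\xi_2^{-l}$ and $R=\sum_{j\geq3}\rho_j$. Then $m_0=1-R$, and $m_l=M_l+\Oo(\eta R)$ for $1\leq l\leq4$. With $p=\xi_1+\xi_2$ and $w=-\xi_1\xi_2$, both $\xi_1$ and $\xi_2$ satisfy $\xi^2=p\xi+w$. Hence
\begin{align}
m_l=p\,m_{l+1}+w\,m_{l+2}\qquad(l=0,1,2).\label{rec}
\end{align}
Regard the cases $l=1,2$ as a linear system for $(p,w)$. If each $m_l$ is replaced by $M_l$, the system has bounded coefficients, determinant $(1-\eps)/w_0\geq1/2$ and solution $(\sqrt\eps(1-w_0),\,w_0)$. Therefore
\[
p=\sqrt\eps(1-w_0)+\Oo(\eta R),\qquad w=w_0+\Oo(\eta R).
\]
The case $l=0$ of Eq.\eqref{rec} now reads
\[
1-R=\eps(1-w_0)+w_0+\Oo(\eta R)=1-\delta+\Oo(\eta R).
\]
So $R=(1+\Oo(\eta))\delta$, and hence $p=\Oo(\eta\delta)$ and $w=1-\delta+\Oo(\eta\delta)$. Solving the quadratic equation, and then using the values of $m_1$ and $m_0$, we get
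\begin{gather*}
\xi_1=\sqrt{1-\delta}+\Oo(\eta\delta),\qquad \xi_2=-\sqrt{1-\delta}+\Oo(\eta\delta),\\
\frac{\rho_1}{\xi_1}+\frac{\rho_2}{\xi_2}=\sqrt\eps+\Oo(\eta\delta),\qquad
\frac{\rho_1}{\xi_1}-\frac{\rho_2}{\xi_2}=\sqrt{1-\delta}+\Oo(\eta\delta).
\end{gather*}
The terms with $j\geq3$ contribute at most $2\eta R$ to Eq.\eqref{amp}. Thus
\[
f(t)=\sqrt\eps\cos\omega t+i\sqrt{1-\delta}\,\sin\omega t+\Oo\bigl(\eta\delta(1+t\sqrt\eps)\bigr).
\]
Both $f(t)$ and the main term have modulus at most $1$, so part 1 follows.

{\it Part 2.} Since $f(0)=\sqrt\eps$ and only $\xi_1$ is positive, Eq.\eqref{amp} gives
\begin{align}
|f(t)|\leq Y,\qquad\text{where } Y=\sum_j\frac{\rho_j}{|\xi_j|}=\frac{2\rho_1}{\xi_1}-\sqrt\eps.\label{triangle}
\end{align}
Put $y=E_1/r>0$ and $F_m=\int(x+y)^{-m}d\mu$. The eigenvalue equation is $r(L+y)|v_1\rangle=\langle0|v_1\rangle|0\rangle$. So $|v_1\rangle$ is proportional to $(L+y)^{-1}|0\rangle$, and
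\[
r=\frac\eps y+F_1,\qquad \rho_1=\frac{r^2}{\eps y^{-2}+F_2},\qquad \frac{\rho_1}{\xi_1}=\sqrt\eps\,\frac{\eps+yF_1}{\eps+y^2F_2}.
\]
Defining $\varphi\in(0,\pi/2)$ by $\tan\varphi=y\sqrt{F_2/\eps}$, we obtain
\begin{align}
Y=\sqrt\eps\cos2\varphi+\frac{F_1}{\sqrt{F_2}}\sin2\varphi.\label{angle}
\end{align}
We may assume $Y^2>1-\delta$, since otherwise there is nothing to prove. Using $F_1\leq\sqrt{F_2}$, $\sin2\varphi\leq2/\tan\varphi$ and $\sqrt{F_2}\geq1/(4+2y)$, we find
\[
\sqrt{1-\delta_0}<Y\leq5\sqrt\eps+\frac{8\sqrt\eps}y .
\]
Hence $y=\Oo(\sqrt\eps)$, that is, $y/\Delta=\Oo(\eta)$. The Cauchy--Schwarz inequality in Eq.\eqref{angle} gives
\[
1-Y^2\geq1-\eps-\frac{F_1^2}{F_2}=\frac1{2F_2}\iint\frac{(x-x')^2}{(x+y)^2(x'+y)^2}\,d\mu(x)\,d\mu(x').
\]
At $y=0$ the right-hand side equals $\delta$. We have $F_2\leq S_2$, and $x+y\leq(1+y/\Delta)x$ on the support of $\mu$. So the right-hand side is at least $(1+y/\Delta)^{-4}\delta\geq(1-C\eta)\delta$.

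The last statement follows from part 2 and from part 1 at $t=\pi/(2\omega)$.
\hfill$\square$

\medskip
At $T=\pi\sqrt N/2$ we have $\cos^2\omega T=\Oo(\delta^2)$. Thus, for $\gamma=\gamma_*$,
\begin{align}
1-\PP_{N,T}(0)=\bigl(1+\Oo(\eta+\delta)\bigr)\delta.\label{grovertime}
\end{align}
We now estimate $\delta$ on an arbitrary distance-regular graph. The sum $S_1$ is governed by electric resistances, which were bounded in \cite{KMP}. The search also requires $S_2$, which is more sensitive to small eigenvalues.

\begin{theorem}\label{thm:drg}
Let $G$ run through any sequence of distance-regular graphs with $k\geq3$ and $N\to\infty$. Let $\gamma=\gamma_*$ and $T=\pi\sqrt N/2$. Then
\[
1-\PP_{N,T}(0)\leq\frac{4+o(1)}k\longrightarrow0 .
\]
More precisely, both $1-\PP_{N,T}(0)$ and $1-\PP^*$ equal $(1+o(1))\delta$, and $k\delta=\kappa+o(1)$ with the following $\kappa$.
\begin{enumerate}
\item If $k/N\to0$, then $\kappa=(k/b_1)^2$.
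\item If $k/N$ is bounded away from $0$, then
\[
\kappa=\begin{cases}
(p-1)^2/p^3&\text{if $G$ is complete $p$-partite},\\
1-7k/(4N)&\text{if $G$ is bipartite},\\
1-k/N&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\noindent
{\it proof.} {\it Step 1: valency and gap.} Suppose that $k_2/k$ is bounded along a subsequence. By Proposition \ref{prop:drg}(3), eventually $D\leq5$ there. Since $k_{i+1}/k_i\leq k_2/k$ for $i\geq1$, we get $N=\Oo(k)$ along that subsequence. Consequently,
\begin{align}
k/N\to0\quad\text{implies}\quad k/k_2\to0.\label{sparse}
\end{align}
The same argument shows $k\to\infty$, because $k_2/k\leq k$. Lemma \ref{lem:tail} and Proposition \ref{prop:drg}(2) give $\eta\leq D^2/\sqrt N\to0$.

\medskip
{\it Step 2: small eigenvalues.} If $G$ is not complete multipartite, each eigenvalue $x\neq0,2$ of $L$ has multiplicity at least $\sqrt k$ by Proposition \ref{prop:drg}(1). Since ${\rm tr}\,(I-L)^2=N/k$, we get
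\begin{align}
(1-x)^2\leq Nk^{-3/2}.\label{mult}
\end{align}

Assume that $\Delta\leq1/2$. Then $G$ is not complete multipartite, since those graphs have $\Delta\geq1$. In particular $D\geq2$. Eq.\eqref{mult} with $x=\Delta$ gives $k\leq(4N)^{2/3}$, so Proposition \ref{prop:drg}(2) yields
\[
\frac{B(D)}{B(1)}\geq\frac N{2k}\geq\frac{N^{1/3}}6\geq\frac{2^{D/15}}6 .
\]
Because $k_{i+1}/k_i$ is non-increasing, $B(n)/k_{n+1}=\sum_{l=1}^{n+1}k_{n+1-l}/k_{n+1}$ is non-decreasing for $n<D$. Thus $B(n+1)/B(n)$ is non-increasing, that is, $\log B$ is concave. For $1\leq n\leq D$ we obtain
\[
B(n)\geq B(1)\Bigl(\frac{B(D)}{B(1)}\Bigr)^{\frac{n-1}{D-1}}\geq\frac k6\,2^{(n-1)/15}.
\]
Lemma \ref{lem:tail} now gives, for every $m\geq0$,
\begin{align}
k\int_{x\leq4^{-m}/2}\frac{d\mu}{x^2}\leq\tau_m,\qquad\text{where } \tau_m=1536\sum_{i\geq m}16^i\,2^{-(2^i-1)/15}.\label{ui}
\end{align}
If $\Delta>1/2$, the integral vanishes. So Eq.\eqref{ui} holds for every $G$. The numbers $\tau_m$ are finite, independent of $G$, and tend to $0$.

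\medskip
{\it Step 3: reduction to one integral.} Define $d\sigma=k(1-x)^2d\mu$. Then $\sigma\leq k\mu$, and $\sigma$ has total mass $1-k/N$ by Eq.\eqref{moments}. Splitting the integral at $x=1/2$ gives
\begin{align}
kQ=\int\frac{d\sigma}{x^2}\leq4+\tau_0 .\label{kQ}
\end{align}
Hence $\delta\leq Q=\Oo(1/k)\to0$. By Theorem \ref{thm:general} and Eq.\eqref{grovertime}, both $1-\PP^*$ and $1-\PP_{N,T}(0)$ equal $(1+o(1))\delta$.

Put $\psi=1/x-1$ and $s=\int\psi\,d\mu$. The identity $\psi=(1-x)+x\psi^2$ and Eq.\eqref{moments} give $-\eps\leq s\leq2Q$, so $s=\Oo(1/k)$. Since $S_1=1-\eps+s$ and $S_2=1-\eps+2s+Q$, we have
\[
k\delta=k\,\frac{(1-\eps)Q-s^2}{S_2}=kQ+\Oo(1/k).
\]
It remains to evaluate the integral in Eq.\eqref{kQ}.

\medskip
{\it Step 4: the case $k/N\to0$.} We show that $\sigma$ concentrates at
\[
x_0=1-\frac{a_1}k=\frac{b_1+1}k .
\]
The vector $(A_G^2-a_1A_G-kI)|0\rangle$ equals $c_2$ on the vertices at distance two from $0$ and vanishes elsewhere. Its squared norm is $c_2^2k_2=k^2b_1^2/k_2\leq k^4/k_2$. Substituting $A_G=k(I-L)$ gives
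\[
\int\Bigl((1-x)(x_0-x)-\frac1k\Bigr)^2d\mu\leq\frac1{k_2}.
\]
By Eq.\eqref{sparse}, it follows that
\begin{align}
\int(x-x_0)^2d\sigma\leq\frac{2k}{k_2}+\frac2k\longrightarrow0.\label{conc}
\end{align}

Take vertices $u,u'$ at distance two and a common neighbor $v$. Each of $u,u'$ is adjacent to $a_1$ of the $k$ neighbors of $v$, and at most $c_2$ of these are adjacent to both. Thus $2a_1\leq k+c_2$. Since $c_2/k=b_1/k_2\to0$, we get $1/2-o(1)\leq x_0\leq1$.

Fix $m\geq1$. The function $\min\{x^{-2},4\cdot16^m\}$ is Lipschitz, and eventually it equals $x_0^{-2}$ at $x_0$. The mass of $\sigma$ tends to $1$, so by Eq.\eqref{conc} the $\sigma$-integral of this function is $x_0^{-2}+o(1)$. By Eq.\eqref{ui}, this integral differs from $kQ$ by at most $\tau_m$. Since $m$ is arbitrary,
\[
kQ=x_0^{-2}+o(1)=(k/b_1)^2+o(1)\leq4+o(1).
\]

\medskip
{\it Step 5: the case $N=\Oo(k)$.} If $G$ is complete $p$-partite, then $\sigma$ is the mass $1/p$ at the point $x=p/(p-1)$. So $kQ=(p-1)^2/p^3$.

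Otherwise, Eq.\eqref{mult} shows that all eigenvalues $x\neq0,2$ are $1+\Oo(k^{-1/4})$. The eigenvalue $2$ occurs exactly when $G$ is bipartite. It is then simple, so $\sigma(\{2\})=k/N$ and
\[
kQ=\Bigl(1-\frac{2k}N\Bigr)+\frac k{4N}+o(1).
\]
If $G$ is not bipartite, then $kQ=1-k/N+o(1)$. In all three cases $\kappa\leq1$.

Every subsequence has a further subsequence covered by Step 4 or Step 5. Hence $\limsup k\delta\leq4$.
\hfill$\square$

\medskip
On these graphs, the ratio $n_{\overline j}/N$ of \cite{IN} also has a meaning when there is no PST.

\begin{corollary}
In the setting of Theorem \ref{thm:drg}, every cell of every equitable partition satisfies
\[
\Bigl|\,|\langle\overline j|U_{\overline H_G}(T)|\overline0\rangle|^2-\frac{n_{\overline j}}N\Bigr|\leq\frac{2+o(1)}{\sqrt k}.
\]
In particular, the transfer from $\overline0$ to $\overline j$ at time $T$ is asymptotically perfect if and only if $n_{\overline j}/N\to1$.
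\end{corollary}

\noindent
{\it proof.} Put $|\phi\rangle=U_{H_G}(T)|0\rangle$. The matrix $U_{H_G}(T)$ is symmetric, so $|\langle\Psi_0|\phi\rangle|^2=\PP_{N,T}(0)$. Hence $|\phi\rangle\langle\phi|-|\Psi_0\rangle\langle\Psi_0|$ has operator norm $(1-\PP_{N,T}(0))^{1/2}$. Taking its expectation in $|\overline j\rangle$ gives the claim.
\hfill$\square$

\medskip
We turn to vertex-transitive graphs. The growth bounds of Tessera and Tointon were used in a similar way for classical random walks in \cite{TT,BHT}.

\begin{theorem}\label{thm:vt}
Let $G$ run through a sequence of connected vertex-transitive graphs with $N\to\infty$, and let $\gamma=\gamma_*$.
\begin{enumerate}
\item Suppose that the graphs are edge-transitive or that $k$ is bounded. If $D^4\log N=\Oo(N)$, then $\PP_{N,T}(0)$ is bounded away from $0$ for large $N$, where $T=\frac\pi2\sqrt{N/(1-\delta)}=\Oo(\sqrt N)$.
\item Suppose that the graphs are edge-transitive and $k\to\infty$. If $D^4\log N=o(N)$, then $\PP_{N,T}(0)\to1$ for $T=\pi\sqrt N/2$.
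\end{enumerate}
\end{theorem}

\noindent
{\it proof.} In both parts the number $\beta$ of Lemma \ref{lem:tail} is bounded, and $D^4/N\to0$. Hence $\eta\leq\beta D^2/\sqrt N\to0$.

For $D\geq2$ and large $N$, apply Proposition \ref{prop:tt} with $r=D$ and $q=\min\{5,\log N/\log D\}\geq4$. We get
\[
\frac{n^4}{B(n)}=\Oo\Bigl(\frac1n+\frac{D^4}N\Bigr)\qquad(1\leq n\leq D),
\]
and this is trivial for $D=1$. Split the integral defining $Q$ at $x=4^{-m}/(2\beta)$. Using Eq.\eqref{moments} above this point and Lemma \ref{lem:tail} below it, we obtain
\[
Q=\Oo\Bigl(\frac{16^m}k+2^{-m}+\frac{D^4\log N}N\Bigr),
\]
because the sum in the lemma has $\Oo(\log N)$ terms. The choice $m=\lfloor\frac15\log_2k\rfloor$ gives
\[
Q=\Oo\Bigl(k^{-1/5}+\frac{D^4\log N}N\Bigr).
\]
In part 1, $Q$ is bounded. So $1-\delta\geq S_1^2/S_2\geq(1-\eps)^4/(2+2Q)$ is bounded away from $0$, and Theorem \ref{thm:general}(1) gives $\PP_{N,T}(0)=1-\delta+o(1)$. In part 2, $\delta\leq Q\to0$, and Eq.\eqref{grovertime} applies.
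\hfill$\square$

\subsection{Examples}
\noindent
{\it proof of Example \ref{ex:drg}.} Both families are distance-regular \cite{BCN}, with
\begin{align*}
H(d,q):&\quad N=q^d,\quad k=d(q-1),\quad b_1=(d-1)(q-1),\\
J(n,d):&\quad N=\tbinom nd,\quad k=d(n-d),\quad b_1=(d-1)(n-d-1).
\end{align*}
Since $d\geq2$, we have $k/N\to0$ as $N\to\infty$. Theorem \ref{thm:drg} shows that $1-\PP^*$ and $1-\PP_{N,T}(0)$ are both asymptotic to $k/b_1^2$. This gives the stated values, where for $J(n,d)$ we use $n-d\to\infty$.
\hfill$\square$

\medskip
The extremal case $H(2,q)$ can also be computed directly. The positive eigenvalues of $L$ are $q/k$ and $2q/k$, with multiplicities $2(q-1)$ and $(q-1)^2$. Eq.\eqref{param} gives
\[
\delta=\frac{2(q-1)^2}{q^2(q+7)}\sim\frac4k .
\]

\noindent
{\it proof of Example \ref{ex:torus}.} The automorphisms of the torus, together with the permutations of each set $\{u\}\times\{1,\dots,n\}$, act transitively on the vertices and on the edges. We have $k=8n$, $N=n\ell^4$ and $D=2\ell$, which gives the first two limits.

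The eigenvalues of $L$ are $1$, taken $(n-1)\ell^4$ times, and
\[
x_z=\frac14\sum_{i=1}^4\Bigl(1-\cos\frac{2\pi z_i}\ell\Bigr)=\Theta\Bigl(\frac{|z|^2}{\ell^2}\Bigr),\qquad z\in\mathbb Z^4\cap(-\ell/2,\ell/2]^4 .
\]
Over these $z\neq0$ we have $\sum|z|^{-2}=\Theta(\ell^2)$ and $\sum|z|^{-4}=\Theta(\log\ell)$. Therefore
\[
S_1=1+\Oo\Bigl(\frac1n\Bigr),\qquad S_2=1-\frac1n+\Theta\Bigl(\frac{\log\ell}n\Bigr),\qquad \eta=\Theta(n^{-1/2})\to0 .
\]
So for large $\ell$ we have $1/(1+c'a)\leq1-\delta\leq1/(1+ca)$ with absolute constants $c,c'>0$. Theorem \ref{thm:general}, with $\delta_0$ depending on $a$, gives $\PP^*=1-\delta+o(1)$.
\hfill$\square$

\medskip
Taking $a$ small shows that $o(N)$ in Theorem \ref{thm:vt}(2) cannot be replaced by any fixed positive multiple of $N$. Letting $a$ tend to infinity slowly enough with $\ell$ shows that $\Oo(N)$ in Theorem \ref{thm:vt}(1) cannot be replaced by $N\alpha(N)$ for any function $\alpha(N)\to\infty$.

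\section{Summary}
For regular graphs with $\Delta\sqrt N\to\infty$ and $\delta$ bounded away from $1$, one linear system on an equitable quotient determines the hopping rate, the finding time and the least failure probability, without PST. On distance-regular graphs other than cycles, the search succeeds at time $\pi\sqrt N/2$ with probability at least $1-(4+o(1))/k$, and the constant $4$ is sharp. For vertex-transitive graphs which are edge-transitive or have bounded valency, the condition $D^4\log N=\Oo(N)$ guarantees optimal search, and it cannot be weakened for this class.

Some assumption besides vertex-transitivity and small diameter is necessary, as the rectangular rook's graphs of \cite{CNR} show. We give no explicit rate for the term $o(1)$ in Theorem \ref{thm:drg}, since its proof uses the finiteness statement of Proposition \ref{prop:drg}(3). Finding such a rate and treating several marked vertices are left as future problems.

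\appendix
\section{Appendix}
\noindent
{\it proof of Lemma \ref{lem:tail}.} Fix $1\leq n\leq D$. Let $W$ be the symmetric stochastic matrix with $W_{u,v}=1/B(n)$ if $u$ and $v$ are at distance at most $n$, and $W_{u,v}=0$ otherwise. Choose a uniform vertex $u$, a uniform vertex $v$ in the ball of radius $n$ about $u$, and a uniform shortest path from $u$ to $v$. Let $q_e$ be the probability that this path uses the edge $e$. Then $\sum_eq_e\leq n$. We claim that
\begin{align}
q_e\leq\frac{2\beta n}{Nk}.\label{load}
\end{align}

If $G$ is vertex-transitive, $q_e$ is constant on each orbit of edges. Each orbit covers all vertices, so it has at least $N/2$ edges. In the edge-transitive case it has $Nk/2$ edges. This gives Eq.\eqref{load}.

If $G$ is distance-regular, each directed shortest path of length $j\leq n$ is chosen with probability $1/(NB(n)c_1\cdots c_j)$. A shortest path of length $l$ extends at a prescribed end to a shortest path of length $l+1$ in exactly $b_l$ ways. Hence, for $1\leq i\leq j$, every directed edge is the $i$-th step of exactly $b_1\cdots b_{j-1}$ shortest paths of length $j$. So $q_e$ does not depend on $e$, and Eq.\eqref{load} follows.

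For a real vector $\phi$, let $\nabla_e\phi$ be its difference along the edge $e$. The Cauchy--Schwarz inequality along the path and Eq.\eqref{load} give
\begin{align*}
\langle\phi|(I-W)|\phi\rangle&=\frac N2\,\mathbb E\bigl[(\phi(u)-\phi(v))^2\bigr]\leq\frac{Nn}2\sum_eq_e(\nabla_e\phi)^2\\
&\leq\frac{\beta n^2}k\sum_e(\nabla_e\phi)^2=\beta n^2\langle\phi|L|\phi\rangle .
\end{align*}
For $n=D$ we have $W=|\Psi_0\rangle\langle\Psi_0|$, so $\Delta\geq1/(\beta D^2)$.

Suppose that $L$ has $\nu$ eigenvalues at most $1/(2\beta n^2)$, counted with multiplicity. On the span of their eigenvectors, $\langle\phi|W|\phi\rangle\geq\|\phi\|^2/2$. By the min-max principle, $W$ has at least $\nu$ eigenvalues which are at least $1/2$. Thus $\nu/4\leq{\rm tr}\,W^2=N/B(n)$, and
\[
\mu\Bigl(\Bigl(0,\frac1{2\beta n^2}\Bigr]\Bigr)\leq\frac\nu N\leq\frac4{B(n)} .
\]

Finally, put $x_i=4^{-i}/(2\beta)$. On $(x_{i+1},x_i]$ we have $x^{-2}\leq64\beta^2\,16^i$. This interval has $\mu$-mass at most $4/B(2^i)$ if $2^i\leq D$. If $2^i>D$, it has no mass because $x_i<\Delta$. Summing over $i\geq m$ completes the proof.
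\hfill$\square$

\end{document}
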